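# Polynomial bounds for true complexity at a single form

Claude

*Autonomous unpublished manuscript*

**Abstract.** Candela, González-Sánchez and Szegedy gave a sufficient condition for an average over a system of linear forms to be polynomially controlled by a prescribed Gowers norm of one of its functions. Manners conjectured that the natural necessary condition, on tensor powers of the forms, is always sufficient. We prove his conjectured inequality whenever the true complexity of the system exceeds that of the chosen form by at most $p-1$. This covers every system of finite complexity in large characteristic, with an exponent independent of $p$. For every prime $p$ we show that the conjecture fails, even qualitatively, when the gap equals $p$. We also extend the sequential Cauchy–Schwarz criterion in every characteristic.

## 1. Introduction

Let $p$ be prime and $G=\mathbb F_p^n$. Let $\Psi=(\psi_0,\dots,\psi_r)$, with $r\ge1$, be non-zero linear forms on $\mathbb F_p^d$. A function is *bounded* if its modulus is at most $1$. For bounded $f_j:G\to\mathbb C$ put
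$$\Lambda(f_0,\dots,f_r)=\mathbb E_{x\in G^d}\prod_{j=0}^r f_j(\psi_jx).$$
We say that $U^m$ *controls $\Psi$ at $i$* if $|\Lambda|\le\|f_i\|_{U^m}^c$ always holds, for some $c>0$ independent of $n$.

A well-known necessary condition for control at $0$ (see [GW, M]) is
$$\psi_0^{\otimes m}\notin\operatorname{span}\{\psi_j^{\otimes m}:j\ne0\}.\tag{$T_m$}$$
Equivalently, some $T\in(\mathbb F_p^d)^{\otimes m}$ has $\psi_j^{\otimes m}(T)=1_{j=0}$. Tensoring $T$ with a vector shows that $(T_m)$ implies $(T_{m+1})$.

For pairwise linearly independent forms, let $s_i$ be the least $s\ge0$ such that $\psi_i^{\otimes(s+1)}$ lies outside the span of the other $\psi_j^{\otimes(s+1)}$. Put $s(\Psi)=\max_i s_i$, so that $s(\Psi)\le r-1$. The best possible order of control at $0$ is $U^{s_0+1}$.

### Previous results

* The main theorem of Candela, González-Sánchez and Szegedy [CGS] says that sequential Cauchy–Schwarz complexity at most $(k,\ell)$ at $i$ gives control by $U^{k+1}$ at $i$, with $c=2^{1-\ell}$. The case $\ell=1$ is due to Green and Tao [GT1]. The condition is not necessary.
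* Manners [M, Theorems 1.1.5 and 1.1.8] proved that $U^{s(\Psi)+1}$ controls $\Psi$ at every index, and that $U^{s_0+1}$ controls $\Psi$ at $0$ **if $s(\Psi)\le s_0+1$**. He conjectured that this restriction can be removed [M, Conjecture 1.1.7]. To our knowledge these are the best general polynomial bounds known.
* For fixed $p$, Hatami and Lovett [HL] proved a qualitative version of that conjecture when $p$ is at least the Cauchy–Schwarz complexity. Hatami, Hatami and Lovett [HHL] state it for all $p$; see the comment after Theorem C.
* For $n=1$ and large $p$, Green and Tao [GT2] and Altman [A] proved qualitative control by $U^{s(\Psi)+1}$. Control by $U^{s_0+1}$ in this regime is recorded in [M] as open even qualitatively.

### New results

**Theorem A.** *Let the forms be pairwise linearly independent over $\mathbb F_p$, with integer coefficients of modulus at most $L$. Suppose that $(T_m)$ holds and that $s(\Psi)\le m+p-2$. Then, for all $n$ and all bounded $f_j$,*
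$$|\Lambda(f_0,\dots,f_r)|\le\|f_0\|_{U^m}^{c},\qquad c=c(r,L)>0.$$
*In particular, $U^{s_0+1}$ controls $\Psi$ at $0$ whenever $s(\Psi)\le s_0+p-1$.*

The case $s_0=0$ is trivial. So Manners's conjectured inequality holds whenever $p\ge s(\Psi)$, and hence whenever there are at most $p+2$ forms. Since $c$ does not depend on $p$, this also settles the problem in cyclic groups of large prime order. For example, for $p\ge11$ and an absolute $c>0$,
$$\Big|\mathbb E_{x,y,z}\,f(y+z)\prod_{j=0}^7g_j(jx+j^2y+z)\Big|\le\|f\|_{U^2}^c.$$
This is the open case [M, Example 1.1.9]. The theorem of [CGS] does not give it either, since no eight of these nine projective points lie on two lines.

The next result applies in every characteristic, with no restriction on $s(\Psi)$.

**Theorem B.** *Partition $\{1,\dots,r\}$ into possibly empty sets $J_0,J_1,C_1,\dots,C_m$, and put $V_i=\bigcap_{j\in C_i}\ker\psi_j$. Suppose that:*

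1. *$U^m$ controls $\Psi$ at every $j\in J_0$;*
2. *$U^{m+p-1}$ controls $\Psi$ at every $j\in J_1$;*
3. *some $T\in V_1\otimes\dots\otimes V_m$ has $\psi_0^{\otimes m}(T)=1$ and $\psi_j^{\otimes m}(T)=0$ for all $j\in J_1$.*

*Then $U^m$ controls $\Psi$ at $0$.*

Apart from the value of the exponent, the main theorem of [CGS] follows from the case $J_1=\emptyset$. Apply that case successively along a witness sequence. Take $J_0$ to be the earlier terms, the $C_i$ to be the covering sets made disjoint, and $T$ to have rank one.

The range in Theorem A is sharp for every prime.

**Theorem C.** *For every prime $p$ there is a system of pairwise independent forms with $s_0=1$ and $s(\Psi)=p+1$ that has the following property. For every $n$ there are bounded functions on $\mathbb F_p^{2n}$ with $\Lambda=1$ and $\|f_0\|_{U^2}=p^{-n/2}$.*

Thus [M, Conjecture 1.1.7] and [HL, Conjecture 7.1] are false as stated. The one-index statement [HHL, Theorem 3.17] also needs an extra hypothesis (compare Lemma 4.12 of its arXiv version). The symmetric Gowers–Wolf statement is unaffected. Section 8 includes a 36-form example over $\mathbb F_2$ that can be checked by hand.

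Our gain is in the order of the norm and the class of systems. We do not improve the explicit exponents of [CGS] and [M] where those apply. Manners also asked for a proof using only Cauchy–Schwarz, whereas ours uses sumset estimates. It uses no inverse theorem for higher Gowers norms and no result from [M].

### Method

As motivation, suppose that $f_1,\dots,f_r$ are polynomial phases of degree $D$. We construct a second tuple with a large average and the same leading terms, whose $0$-th function has degree below $m$. Dividing one tuple by the other lowers $D$. The second tuple is built from dilates of the first. Dilation distinguishes degree $D$ from degree $t$ when $0<D-t<p-1$, which explains the threshold.

Several ingredients are borrowed. Replacing a function by a dual function comes from Peluse's degree lowering [P] and Manners's "stashing" [M]. Applying the Balog–Szemerédi–Gowers theorem to a graph of frequencies is due to Gowers [G]. Products of dual functions are handled as in Zhao [Z]. The counterexamples use non-classical polynomials [TZ].

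## 2. Preliminaries

### Conventions and standard tools

Write $e_p(x)=e^{2\pi ix/p}$, and let $\mathcal C$ denote complex conjugation. For $U\le\mathbb F_p^J$ write $U_G=U\otimes G\le G^J$.

Fix $0<\delta\le1/2$. A number is *large* if its modulus is at least $\delta^{O(1)}$. Implied constants depend only on the number of forms, the coefficient bound, the orders of the norms, and the constants in the hypotheses. They do not otherwise depend on $p$ or $n$. In Theorem B we take the coefficient bound to be $p$.

To prove control it is enough to show that $|\Lambda|\ge\delta$ implies $\|f_0\|_{U^m}\ge\delta^C$. Indeed, apply this to the functions $f_j^{\otimes N}$ on $G^N$ with $\delta=|\Lambda|^N/2$, and let $N\to\infty$. The result is $|\Lambda|\le\|f_0\|_{U^m}^{1/C}$.

If a convex combination is large, then so is one of its terms. We also use the following consequence of Markov's inequality.

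**(Av)** Let $X,Y$ be $[0,1]$-valued functions of a parameter, with $Y$ large wherever $X$ is large. If $\mathbb EX$ is large, then so is $\mathbb EY$.

We quote three standard results; see [GT1, Appendix B] and [TV].

* **Box inequality.** If each $g_i(v_1,\dots,v_t)$ is bounded and independent of $v_i$, then
$$\Big|\mathbb E_vF(v)\prod_{i=1}^tg_i(v)\Big|^{2^t}\le\mathbb E_{v^0,v^1}\prod_{\omega\in\{0,1\}^t}\mathcal C^{|\omega|}F(v_1^{\omega_1},\dots,v_t^{\omega_t}).$$
* **Balog–Szemerédi–Gowers.** Suppose that a finite subset $A$ of an abelian group has at least $|A|^3/M$ additive quadruples, where $M\ge2$. Then some $A'\subseteq A$ has $|A'|\ge M^{-O(1)}|A|$ and $|A'+A'|\le M^{O(1)}|A'|$.
* **Plünnecke–Ruzsa.** If $|A+A|\le M|A|$, then the iterated sumsets satisfy $|lA-l'A|\le M^{l+l'}|A|$.

### Positive definite functions

A function on a finite $\mathbb F_p$-space is *positive definite* (p.d.) if its Fourier coefficients are non-negative. This property is preserved by products, conjugation, convex combinations, composition with linear maps, and averaging out variables. If $b$ is p.d., then $\mathbb Eb\ge0$ and $|b|\le b(0)$, and $b(0)$ is the sum of the Fourier coefficients.

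A function is *p.d. in* some of its variables if it is jointly p.d. in them for every value of the others. Let $\mathcal P_t(G)$ be the set of bounded functions on $G^t$ that are p.d. in each variable separately.

For a function $\Gamma$ of several variables and a set $I$ of them, define
$$R_I\Gamma(x_I,x_{I^c})=\mathbb E_u\,\Gamma(x_I+u,x_{I^c})\,\overline{\Gamma(u,x_{I^c})}.$$

**Lemma 1.** *The function $R_I\Gamma$ is p.d. in $x_I$. If $\Gamma$ is p.d. in $x_{I'}$, then so is $R_I\Gamma$. If $b$ is bounded and p.d. in $x_I$, then $|\mathbb E\,b\Gamma|^2\le\mathbb E\,bR_I\Gamma$.*

*Proof.* In the variable $x_I$, the Fourier coefficients of $R_I\Gamma$ are $|\widehat\Gamma|^2$. This gives the first claim. The third follows by Cauchy–Schwarz, since the coefficients of $b$ are non-negative with sum at most $1$.

For the second, fix the coordinates of $x$ and $u$ outside $I'$. The integrand is then p.d. in $(x_{I'},u_{I\cap I'})$. Now average over $u$. ∎

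### Kernels

A *$t$-kernel* is a function $K(x,h)$ on $G\times G^t$ that is a product of $t$ bounded functions, the $i$-th of which is invariant under
$$(x,h_i)\mapsto(x+a,h_i-a)\qquad(a\in G).$$
The $t$-kernels are closed under:

* products, conjugation and translations;
* the dilations $(x,h)\mapsto(\lambda x,\lambda h)$;
* multiplication by a bounded function of $h$ that is independent of some $h_i$.

Let $\mathcal D_t$ be the set of functions $x\mapsto\mathbb E_hK(x,h)$, where $K$ is a $t$-kernel.

**Lemma 2.** *Let $V_1,\dots,V_t\le\mathbb F_p^d$ be subspaces, with $\psi_0$ non-zero on each. Suppose that for each $j\ge1$, either $f_j\in\mathcal D_t$ or $\psi_j$ vanishes on some $V_i$. Then $|\Lambda|\le\|f_0\|_{U^t}$. The forms need not be distinct.*

*Proof.* Replace $x$ by $x+v_1+\dots+v_t$ and average over $v_i\in(V_i)_G$. If $f_j=\mathbb E_hK(\cdot,h)$, write
$$f_j\Big(\psi_j\big(x+\sum_i v_i\big)\Big)=\mathbb E_hK\Big(\psi_j\big(x+\sum_i v_i\big),\,(h_i-\psi_jv_i)_i\Big).\tag{1}$$
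The $i$-th factor of the kernel on the right is independent of $v_i$. Every other $f_j$ with $j\ge1$ is itself independent of some $v_i$. Fix $x$ and all the variables $h$, and apply the box inequality. ∎

Since $\psi_j\ne0$, the dependence of $\Lambda$ on any one function has the form $\ell(\phi)=\mathbb E\,F\phi$ with $F:G\to\mathbb C$ bounded.

**Lemma 3.** *Let $\ell(\phi)=\mathbb E\,F\phi$ with $F$ bounded, and let $t\ge1$.*

*(a) Suppose that $\ell$ is large at some bounded function, and that $\|g\|_{U^t}$ is large for every bounded $g$ with $\ell(g)$ large. Then $\ell$ is large at some member of $\mathcal D_t$.*

*(b) Suppose that $\ell$ is large at some member of $\mathcal D_{t+1}$. Then it is large at some function $\mathbb E_hK(\cdot,h)\beta(h)$, where $K$ is a $t$-kernel and $\beta\in\mathcal P_t(G)$.*

*Proof.* Put
$$K(x,h)=\prod_{\omega\in\{0,1\}^t\setminus\{0\}}\mathcal C^{|\omega|}F(x+\omega\cdot h),\qquad\sigma_tF(h)=\mathbb E_xF(x)K(x,h).$$
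Then $K$ is a $t$-kernel. The function $\sigma_tF$ is an autocorrelation in each variable, so it lies in $\mathcal P_t(G)$. Moreover,
$$\mathbb E\,\sigma_tF=\|F\|_{U^t}^{2^t},\qquad\mathbb E\,|\sigma_tF|^2=\|F\|_{U^{t+1}}^{2^{t+1}}.$$

In (a), $\ell(\overline F)=\|F\|_2^2$ is large, so $\|F\|_{U^t}$ is large. Take the function $\mathbb E_hK(\cdot,h)$.

In (b), $\|F\|_{U^{t+1}}$ is large by Lemma 2. Take $\beta=\overline{\sigma_tF}$. ∎

## 3. A bilinear lemma

For $U,W\le\mathbb F_p^J$, let $UW$ be the span of the coordinatewise products of their elements. Let $\mathbf 1$ be the line spanned by $(1,\dots,1)$. A subspace has *full support* if no coordinate vanishes identically on it. Given $b_j\in\mathcal P_2(G)$ for $j\in J$, put
$$I(U,W)=\mathbb E_{u\in U_G,\,w\in W_G}\prod_{j\in J}b_j(u_j,w_j)\in[0,1].$$

**Lemma 4.** *Let $|J|=O(1)$. Let $U,W$ have full support, with $W$ spanned by integer vectors whose entries are $O(1)$. If $I(U,W)$ is large, then $I(UW,\mathbf 1)$ is large.*

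*Proof.* Write $b_j(u,w)=\sum_{\xi\in G}\nu_j(w,\xi)e_p(\xi\cdot u)$. Then $\nu_j\ge0$ and $\sum_\xi\nu_j(w,\xi)\le1$, and
$$I(U,W)=\mathbb E_{w\in W_G}\sum_{\xi\in U_G^\perp}\prod_j\nu_j(w_j,\xi_j).$$

*Step 1: a graph with small doubling.* Put $\eta=I(U,W)/(2|J|)$. As $U$ has full support, each coordinate of $\xi\in U_G^\perp$ is determined by the others. So, for each $j$, the terms with $\nu_j(w_j,\xi_j)<\eta$ contribute at most $\eta$. Hence there are a set $S\subseteq W_G$ of large density and a map $\xi:S\to U_G^\perp$ with $\nu_j(w_j,\xi_j(w))\ge\eta$ for all $j$.

For $u\in G^J$ let $\phi_u(w)=1_S(w)e_p(-\xi(w)\cdot u)$. The quantity
$$\mathbb E_{u\in G^J}\mathbb E_{w\in W_G}\phi_u(w)\prod_jb_j(u_j,w_j)=\mathbb E_w1_S(w)\prod_j\nu_j(w_j,\xi_j(w))$$
is large. For fixed $u$, the product of the $b_j$ is bounded and p.d. on $W_G$. The inner average therefore has modulus at most $\|\widehat{\phi_u}\|_\infty\le\|\phi_u\|_{U^2}$.

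Thus $\mathbb E_u\|\phi_u\|_{U^2}^4$ is large. This equals $|W_G|^{-3}$ times the number of additive quadruples in the graph of $\xi$. By Balog–Szemerédi–Gowers we may shrink $S$, keeping its density large, so that the graph $A$ satisfies $|A+A|\le\delta^{-O(1)}|A|$.

*Step 2: its projections have small fibres.* Let $A_j\subseteq G\times G$ be the image of $A$ under $(w,\xi)\mapsto(w_j,\xi_j)$. Since $\nu_j\ge\eta$ on $A_j$, we have $|A_j|\le|G|/\eta$.

Some fibre of $A\to A_j$ has at least $|A|/|A_j|$ elements. Translate it by one preimage in $lA-l'A$ of each element of $lA_j-l'A_j$. The translates are disjoint subsets of $(l+1)A-l'A$. So Plünnecke–Ruzsa gives
$$|lA_j-l'A_j|\le\delta^{-O(1)}|G|\qquad(l,l'=O(1)).\tag{2}$$

Let $S_j=\{w_j:w\in S\}$. This set has large density in $G$, as $W$ has full support. Choose $\theta_j:S_j\to G$ whose graph lies in $A_j$. If $\{g\}\times Z\subseteq lA_j-l'A_j$, then adding this graph produces $|Z||S_j|$ distinct points of $(l+1)A_j-l'A_j$. By (2),
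$$|Z|\le\delta^{-O(1)}.\tag{3}$$

*Step 3: pigeonholing.* Let $w^k$ run over at most $|J|$ of the given integer vectors, chosen to span $W$. Choosing $t_j\in G$ and $z^k\in W_G$ independently at random shows that, for some choice, the set
$$B=\{h\in G:\ h+t_j\in S_j\text{ for all }j,\quad z^k+w^kh\in S\text{ for all }k\}$$
has large density. For $h\in B$ put
$$\rho_j^k(h)=\xi_j(z^k+w^kh)-w_j^k\,\theta_j(h+t_j).$$
The point $(z_j^k-w_j^kt_j,\ \rho_j^k(h))$ lies in a fixed set $lA_j-l'A_j$ with $l+l'=1+|w_j^k|$. Its first coordinate does not depend on $h$. By (3), we may shrink $B$, keeping its density large, so that every $\rho_j^k$ is constant.

For $u\in U$ and $h\in B$ we then have
$$\sum_ju_jw_j^k\,\theta_j(h+t_j)=-\sum_ju_j\rho_j^k,$$
because $\xi$ takes values in $U_G^\perp$. So the vectors $(\theta_j(h+t_j))_j$, for $h\in B$, lie in a single coset $\theta^*+(UW)_G^\perp$. Consequently
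$$\eta^{|J|}\frac{|B|}{|G|}\le\mathbb E_h\sum_{\xi\in\theta^*+(UW)_G^\perp}\prod_j\nu_j(h+t_j,\xi_j)=\mathbb E_{u\in(UW)_G}e_p(-\theta^*\cdot u)\,\mathbb E_h\prod_jb_j(u_j,h+t_j).$$

Finally, each $b_j$ has non-negative Fourier coefficients in its second variable, so
$$\Big|\mathbb E_h\prod_jb_j(u_j,h+t_j)\Big|\le\mathbb E_h\prod_jb_j(u_j,h).$$
Hence $I(UW,\mathbf 1)\ge\eta^{|J|}|B|/|G|$, which is large. ∎

## 4. The top degree

**Proposition 5.** *Assume $(T_D)$. For $j\ge1$ let $f_j=\mathbb E_hK_j(\cdot,h)\beta_j(h)$, where $K_j$ is a $D$-kernel and $\beta_j$ is bounded. If $f_0$ is bounded and $\Lambda$ is large, then $\|f_0\|_{U^D}$ is large.*

*Proof.* Write $x=v_1+\dots+v_D$ with $v_i\in G^d$, and shift the kernel variables as in (1). The box inequality in $v_1,\dots,v_D$ removes the kernels. Put $v_i^1=v_i^0+a_i$ and average over the kernel variables, using Jensen's inequality. This gives
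$$|\Lambda|^{2^D}\le\mathbb E_{a_1,\dots,a_D\in G^d}\prod_{j=0}^rb_j(\psi_ja_1,\dots,\psi_ja_D),$$
where $b_0=\sigma_Df_0$ and, for $j\ge1$,
$$b_j(u_1,\dots,u_D)=\mathbb E_{h\in G^D}\prod_{\omega\in\{0,1\}^D}\mathcal C^{|\omega|}\beta_j\big((h_i-\omega_iu_i)_i\big).$$
In each variable $b_j$ is an average of autocorrelations, so $b_j\in\mathcal P_D(G)$.

Let $V=\{(\psi_jv)_j:v\in\mathbb F_p^d\}\le\mathbb F_p^{r+1}$, and let $V^i=V\cdots V$ be its $i$-th coordinatewise power. All these spaces have full support, and $V$ is spanned by the columns of the coefficient matrix. Define
$$I(U_1,\dots,U_D)=\mathbb E_{u_i\in(U_i)_G}\prod_jb_j(u_{1,j},\dots,u_{D,j}).$$

We know that $I(V,\dots,V)$ is large. For $i=2,\dots,D$ in turn, fix all variables except $u_1,u_i$, and apply Lemma 4 and (Av). This replaces the pair $(V^{i-1},V)$ by $(V^i,\mathbf 1)$. So the following is large:
$$I(V^D,\mathbf 1,\dots,\mathbf 1)=\mathbb E_{h\in G^{D-1}}\sum_{\xi\in(V^D)_G^\perp}\prod_j\widehat{b_j}(\xi_j;h).$$
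Here the Fourier transform is taken in the first variable.

Condition $(T_D)$ says that $(1,0,\dots,0)\in V^D$, which forces $\xi_0=0$. The last display is therefore at most $\mathbb E_h\widehat{b_0}(0;h)=\|f_0\|_{U^D}^{2^D}$. ∎

## 5. Separating two degrees

Let $H=G^r$ and $1\le t<D$. We use variables $y\in H^D$ and $z\in G^t$. Let $\mathcal Q$ be the set of bounded functions of $(y,z)$ that are p.d. in the pair $(y_i,z_l)$ for all $i\le D$ and $l\le t$.

The set $\mathcal Q$ is closed under products, conjugation and rescaling of individual variables. It contains $\alpha(y)\beta(z)$ whenever $\alpha\in\mathcal P_D(H)$ and $\beta\in\mathcal P_t(G)$.

Call $\lambda\in\mathbb F_p^\times$ *simple* if it is a ratio of two integers of size $O(1)$ that are prime to $p$.

**Lemma 6.** *Let $b,b'\in\mathcal Q$ with $\mathbb E\,bb'$ large, and let $\lambda$ be simple. The average stays large if, in $b$ alone, we replace $(y_1,y_i)$ by $(\lambda^{-1}y_1,\lambda y_i)$ for some $i\ge2$. The same holds for $(z_1,z_l)$ with $l\ge2$.*

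*Proof.* In the first case write $(u,w,v)=(y_1,y_i,z_1)$. In the second write $(u,w,v)=(z_1,z_l,y_1)$. By (Av) we may fix all other variables. Both functions are then p.d. in $(u,v)$ and in $(w,v)$. Expand
$$b=\sum_\zeta b_\zeta(u,w)e_p(\zeta\cdot v),\qquad b'=\sum_\zeta b'_\zeta(u,w)e_p(-\zeta\cdot v).$$
All $b_\zeta$ and $b'_\zeta$ lie in $\mathcal P_2$. We have $\mathbb E\,bb'=\sum_\zeta a_\zeta$, where $a_\zeta=\mathbb E\,b_\zeta b'_\zeta\ge0$.

Since $|b_\zeta(u,w)|^2\le b_\zeta(u,0)\,b_\zeta(0,w)$,
$$\sum_\zeta\|b_\zeta\|_2\le\frac12\sum_\zeta\big(\mathbb E_ub_\zeta(u,0)+\mathbb E_wb_\zeta(0,w)\big)\le1.$$
The same holds for $b'$. By Cauchy–Schwarz, $\sum_\zeta a_\zeta^{1/2}\le1$. Hence some $a_\zeta$ is at least $(\mathbb E\,bb')^2$.

Apply Lemma 4 to the two functions $b'_\zeta(u,w)$ and $b_\zeta(u,\lambda w)$, with $U=\mathbf 1$ and $W=\langle(1,\lambda^{-1})\rangle$. Here $I(U,W)=a_\zeta$. We conclude that
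$$\mathbb E\,b'_\zeta(u,w)\,b_\zeta(\lambda^{-1}u,\lambda w)$$
is large. The other frequencies contribute non-negatively to the new average. ∎

**Lemma 7.** *Suppose that $1\le D-t\le p-2$. Let $\alpha\in\mathcal P_D(H)$, $\beta\in\mathcal P_t(G)$ and $\Gamma\in\mathcal Q$, with $\mathbb E\,\alpha(y)\beta(z)\Gamma(y,z)$ large. Then there are $N=O(1)$, simple $\lambda_k$, and $\epsilon_k\in\{0,1\}$ such that*
$$\mathbb E_{y,z}\,\alpha(y)\prod_{k=1}^N\mathcal C^{\epsilon_k}\Gamma(\lambda_ky,\lambda_kz)$$
*is large.*

*Proof.* The integers $1,\dots,D-t+1$ are distinct and non-zero modulo $p$. So one of them, say $\lambda$, is not a root of $X^{D-t}-1$ modulo $p$. Put $\kappa=\lambda^D-\lambda^t$, a positive integer prime to $p$.

Let the list of pairs $(\epsilon_k,\lambda_k)$ consist of $\kappa^{D-1}$ copies of $(0,\lambda/\kappa)$ and $\lambda^t\kappa^{D-1}$ copies of $(1,1/\kappa)$. Then, in $\mathbb F_p$,
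$$\sum_k(-1)^{\epsilon_k}\lambda_k^D=1,\qquad\sum_k(-1)^{\epsilon_k}\lambda_k^t=0.\tag{4}$$
Define
$$\Gamma_k(y,z)=\mathcal C^{\epsilon_k}\Gamma(\lambda_k^Dy_1,y_2,\dots,y_D;\ \lambda_k^tz_1,z_2,\dots,z_t).$$

Fix all variables except $y_1,z_1$, and expand
$$\alpha=\sum_\xi\mu(\xi)e_p(-\xi\cdot y_1),\quad\beta=\sum_\zeta\mu'(\zeta)e_p(-\zeta\cdot z_1),\quad\Gamma=\sum_{\xi,\zeta}\nu(\xi,\zeta)e_p(\xi\cdot y_1+\zeta\cdot z_1).$$
Each of $\mu,\mu',\nu$ is non-negative with sum at most $1$. Thus every term in the expansion of $\mathbb E_{y_1,z_1}\alpha\prod_k\Gamma_k$ is non-negative. Keep only the terms in which all the $\Gamma_k$ use the same $(\xi,\zeta)$. By (4) and Jensen's inequality,
$$\mathbb E_{y_1,z_1}\alpha\prod_k\Gamma_k\ \ge\ \sum_{\xi,\zeta}\mu(\xi)\nu(\xi,\zeta)^N\ \ge\ \sum_{\xi,\zeta}\mu(\xi)\mu'(\zeta)\nu(\xi,\zeta)^N\ \ge\ \big(\mathbb E_{y_1,z_1}\alpha\beta\Gamma\big)^N.$$
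So $\mathbb E\,\alpha\prod_k\Gamma_k$ is large.

For each $k$, now apply Lemma 6 to the $k$-th factor, with scalar $\lambda_k$. Do so once for each $i=2,\dots,D$ and once for each $l=2,\dots,t$, always taking $b'$ to be the product of $\alpha$ and the other factors. This turns $\Gamma_k$ into $\mathcal C^{\epsilon_k}\Gamma(\lambda_ky,\lambda_kz)$. ∎

## 6. Lowering the degree of the other functions

**Proposition 8.** *Assume $(T_m)$, and let $m\le D\le m+p-2$. Suppose that $\Lambda(f_0,\dots,f_r)$ is large, with $f_0$ bounded and $f_1,\dots,f_r\in\mathcal D_{D+1}$. Then $\Lambda(f_0\phi,f'_1,\dots,f'_r)$ is large for some $\phi\in\mathcal D_m$ and $f'_1,\dots,f'_r\in\mathcal D_D$.*

*Proof.* For $y\in H^D$ let $y^j=(y_{1,j},\dots,y_{D,j})\in G^D$. Given a bounded $\phi$ and a tuple $\mathbf K=(K_1,\dots,K_r)$ of $D$-kernels, put
$$\gamma[\phi,\mathbf K](y)=\mathbb E_{x\in G^d}\,\phi(\psi_0x)\prod_{j=1}^rK_j(\psi_jx,y^j).$$
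Let $\mathcal G$ be the convex hull of the functions $\gamma[f_0,\mathbf K]$. Every member of $\mathcal G$ is *split*, meaning that it is a convex combination of products $\prod_jg_j(y^j)$ of bounded functions.

The set $\mathcal G$ is closed under translations. It is also closed under each $R_{\{y_i\}}$. Indeed, the second factor in the definition of $R_{\{y_i\}}$ is split into functions independent of $y_i$, and these can be absorbed into the kernels.

*Step 1: a reference function.* Apply Lemma 3(b) to $f_1,\dots,f_r$ in turn. This shows that $\mathbb E\,b\,\gamma[f_0,\mathbf K]$ is large for some $\mathbf K$ and some $b(y)=\prod_j\beta_j(y^j)\in\mathcal P_D(H)$.

Apply $R_{\{y_1\}},\dots,R_{\{y_D\}}$ to $\gamma[f_0,\mathbf K]$. By Lemma 1 we obtain $\gamma\in\mathcal G\cap\mathcal P_D(H)$ with $\mathbb E\,b\gamma$ large. Hence $\mathbb E|\gamma|^2$ is large. Fix $\alpha=\overline\gamma\in\mathcal P_D(H)$.

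We prove the following statement by downward induction on $t$, for $m\le t\le D$:
$$\mathbb E\,\alpha\,\gamma[\phi,\mathbf K]\text{ is large for some }\phi\in\mathcal D_t\text{ and some }\mathbf K.\tag{$M_t$}$$

*Step 2: $(M_D)$ holds.* Since $\mathbb E\,\alpha\gamma$ is large and $\gamma\in\mathcal G$, there is $\mathbf K$ for which the functional $\ell(\phi)=\mathbb E\,\alpha\,\gamma[\phi,\mathbf K]$ is large at $f_0$.

As $\alpha$ is split, $\ell$ is a convex combination of functionals $\Lambda(\cdot,\tilde f_1,\dots,\tilde f_r)$ in which the $\tilde f_j$ have the form required by Proposition 5. Also $(T_D)$ holds, because $D\ge m$. So $\|g\|_{U^D}$ is large whenever $g$ is bounded and $\ell(g)$ is large. Lemma 3(a) gives $(M_D)$.

*Step 3: $(M_{t+1})$ implies $(M_t)$ for $m\le t<D$.* Let $\mathcal H$ be the convex hull of the functions
$$\Gamma(y,z)=\mathbb E_{x\in G^d}\,K_0(\psi_0x,z)\prod_{j=1}^rK_j(\psi_jx,y^j),\tag{5}$$
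where $K_0$ is a $t$-kernel and the other $K_j$ are $D$-kernels. This set is closed under conjugation and translations, and under the following operations.

* *Dilations $(y,z)\mapsto(\lambda y,\lambda z)$ with $\lambda\ne0$.* Substitute $\lambda x$ for $x$ in (5).
* *Products.* Write the two averaging variables as $x$ and $x+a$. For fixed $a$, the product has the form (5).
* *Each $R_{\{y_i,z_l\}}$.* The second factor is a convex combination of products $g_0(z)\prod_jg_j(y^j)$ of bounded functions independent of $y_i$ and $z_l$. These can be absorbed into the kernels.

By $(M_{t+1})$ and Lemma 3(b), $\mathbb E\,\alpha(y)\beta(z)\Gamma(y,z)$ is large for some $\beta\in\mathcal P_t(G)$ and $\Gamma\in\mathcal H$. Apply all the operators $R_{\{y_i,z_l\}}$ to $\Gamma$. By Lemma 1 we may then assume that $\Gamma\in\mathcal H\cap\mathcal Q$.

We have $1\le D-t\le p-2$, so Lemma 7 applies. By the closure properties, it gives $\Gamma'\in\mathcal H$ with $\mathbb E\,\alpha(y)\Gamma'(y,z)$ large. We may take $\Gamma'$ of the form (5). Averaging over $z$ gives $(M_t)$, with $\phi=\mathbb E_zK_0(\cdot,z)$.

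*Step 4: division.* By $(M_m)$, and since $\overline\alpha\in\mathcal G$, there are $\phi\in\mathcal D_m$ and tuples $\mathbf K,\mathbf K'$ for which
$$\mathbb E_y\,\gamma[f_0,\mathbf K](y)\,\overline{\gamma[\phi,\mathbf K'](y)}$$
is large. Write the two averaging variables as $x$ and $x+a$. The expression becomes
$$\mathbb E_{a\in G^d}\,\Lambda\big(f_0\cdot\overline{\phi(\cdot+\psi_0a)},\ f_{1,a},\dots,f_{r,a}\big),$$
where
$$f_{j,a}(x)=\mathbb E_hK_j(x,h)\,\overline{K'_j(x+\psi_ja,h)}.$$
Each $f_{j,a}$ lies in $\mathcal D_D$, and $\overline{\phi(\cdot+\psi_0a)}$ lies in $\mathcal D_m$. Choose an $a$ for which the term is large. ∎

**Corollary 9.** *Assume $(T_m)$, and let $m\le q\le m+p-1$. If $f_0$ is bounded, $f_1,\dots,f_r\in\mathcal D_q$ and $\Lambda$ is large, then $\|f_0\|_{U^m}$ is large.*

*Proof.* Apply Proposition 8 for $D=q-1,\dots,m$. We find that $\Lambda(f_0\phi_1\cdots\phi_{q-m},f'_1,\dots,f'_r)$ is large, with all $\phi_i$ and $f'_j$ in $\mathcal D_m$. Regard each $\phi_i$ as attached to an extra copy of $\psi_0$. Now apply Lemma 2 with every $V_i=\mathbb F_p^d$. ∎

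## 7. Proofs of Theorems A and B

**Proof of Theorem A.** We first show that $U^t$ controls $\Psi$ at every index for $s(\Psi)+1\le t\le r$, by downward induction on $t$.

For $t=r$ and an index $i$, use Lemma 2 with the $r$ subspaces $\ker\psi_j$, $j\ne i$.

Suppose the claim holds for $t+1$, where $t\ge s(\Psi)+1$. Let $\Lambda$ be large, and fix $i$. By Lemma 3(a), we may replace the $f_j$ with $j\ne i$, one at a time, by members of $\mathcal D_{t+1}$. Apply Corollary 9 at the index $i$, with $(t,t+1)$ in place of $(m,q)$. It shows that $\|f_i\|_{U^t}$ is large, which completes the induction.

If $m\ge s(\Psi)+1$, the theorem follows from the monotonicity of the Gowers norms. Otherwise put $q=s(\Psi)+1$, so that $m\le q\le m+p-1$. Use Lemma 3(a) to replace $f_1,\dots,f_r$ by members of $\mathcal D_q$, and apply Corollary 9. All the orders used are at most $r$, so the exponent depends only on $r$ and $L$. ∎

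**Proof of Theorem B.** Put $q=m+p-1$, and let $\Lambda$ be large. By Lemma 3(a), we may assume that $f_j\in\mathcal D_m$ for $j\in J_0$ and $f_j\in\mathcal D_q$ for $j\in J_1$.

Replace $x$ by $x+v_1+\dots+v_m$, with $v_i\in(V_i)_G$. As in Lemma 2, the box inequality removes the functions indexed by $J_0$ and by the $C_i$. What remains is a large average $\Lambda'$ of the functions $\mathcal C^{|\omega|}f_j$ over the non-zero forms
$$\psi_{j,\omega}=\psi_j(x+v_1^{\omega_1}+\dots+v_m^{\omega_m}),\qquad j\in J_1\cup\{0\},\quad\omega\in\{0,1\}^m.$$
These are forms on $V'=\mathbb F_p^d\oplus\bigoplus_i(V_i^{(0)}\oplus V_i^{(1)})$, where $V_i^{(0)}$ and $V_i^{(1)}$ are copies of $V_i$.

Fix $\omega$, and apply Lemma 2 with the subspaces $V_1^{(\omega_1)},\dots,V_m^{(\omega_m)}$ together with $q-m$ copies of $V'$. By hypothesis 3, $\psi_{0,\omega}$ is non-zero on each of them. Every $\psi_{0,\omega'}$ with $\omega'\ne\omega$ vanishes on one of them. So $|\Lambda'|$ is at most the $U^q$ norm of the function at $(0,\omega)$, whichever bounded functions occupy the other positions $(0,\omega')$.

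By Lemma 3(a), we may therefore place members of $\mathcal D_q$ at all positions $(0,\omega)$ with $\omega\ne0$.

Finally, view $T$ as an element of $V_1^{(0)}\otimes\dots\otimes V_m^{(0)}$. Then $\psi_{j,\omega}^{\otimes m}(T)$ equals $1$ at $(j,\omega)=(0,0)$ and equals $0$ otherwise. Corollary 9, applied to $\Lambda'$, shows that $\|f_0\|_{U^m}$ is large. ∎

## 8. Counterexamples

We identify a vector $a$ with the form $v\mapsto a\cdot v$.

### An explicit example over $\mathbb F_2$

Let $Q(a)=a_1a_2+a_3a_4+a_5a_6$ on $\mathbb F_2^6$, and let $X$ be the set of its 35 non-zero zeros. Take the forms in $X$ together with $\psi_0=v_1+v_2$. Since $Q(\psi_0)=1$, condition $(T_2)$ holds.

Write $|\cdot|:\mathbb F_2\to\{0,1\}$ for the usual lift. The identity
$$\sum_{Q(a)=0}(-1)^{a\cdot v}=32\cdot1_{v=0}+4(-1)^{Q(v)}$$
gives $\sum_{a\in X}|a\cdot v|\equiv4|Q(v)|\pmod 8$. We also have
$$Q(v)=v_1v_2+(v_3+v_5)(v_4+v_6)+v_3v_6+v_4v_5.$$
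Apply the identity $4|\ell\ell'|=2|\ell|+2|\ell'|-2|\ell+\ell'|$ to these four products. Every form that appears lies in $X$, except for $\psi_0$. So there are integers $w_a$ with
$$2|\psi_0(v)|+\sum_{a\in X}w_a|a\cdot v|\equiv0\pmod 8\qquad\text{for all }v.$$

On $\mathbb F_2^n$ put $f_a(x)=\exp(2\pi i\,w_a\sum_l|x_l|/8)$ and $f_0(x)=i^{\sum_l|x_l|}$. Then $\Lambda=1$, while $\|f_0\|_{U^2}=2^{-n/4}$.

### Proof of Theorem C

Let $d=4p-2$. Consider the integer quadratic form $Q(a)=\sum_{i=1}^{2p-1}a_{2i-1}a_{2i}$, and put
$$X=\{a\in\{0,1\}^d\setminus\{0\}:\ p\mid Q(a)\}.$$
On $X$, the form $Q$ takes only the values $0$ and $p$. Call $c\in\mathbb F_p^X$ a *relation* if $\sum_ac_aa^{\otimes(p+1)}=0$ over $\mathbb F_p$. Define
$$\tau(c)=\sum_ac_a\,\frac{Q(a)}p\in\mathbb F_p.$$

*A relation with $\tau\ne0$.* Take $c_a=(-1)^{a_1+\dots+a_d}$. If $P$ is a monomial of degree $p+1$, then $P\cdot(1-Q^{p-1})$ has degree at most $3p-1<d$. Its alternating sum over $\{0,1\}^d$ therefore vanishes, so $c$ is a relation.

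Summing over each pair of coordinates gives
$$\sum_{a\in\{0,1\}^d}(-1)^{a_1+\dots+a_d}z^{Q(a)}=(z-1)^{2p-1}.$$
Hence $\tau(c)=\pm\binom{2p-1}{p}$, which is non-zero modulo $p$.

The relations are spanned by the non-zero relations of inclusion-minimal support. So we may replace $c$ by a relation of minimal support $X_0$ with $\tau(c)\ne0$. Lift its coefficients to integers, with $c_a=0$ outside $X_0$.

*The system.* For a $0/1$ vector $a$, every entry of $aa^{\mathsf T}$ is an entry of $a^{\otimes(p+1)}$. Thus $\sum_ac_aaa^{\mathsf T}=pB$ for a symmetric integer matrix $B$.

Modulo $p$, the functional $M\mapsto\sum_iM_{2i-1,2i}$ vanishes on
$$E=\operatorname{span}_{\mathbb F_p}\{aa^{\mathsf T}:a\in X_0\}$$
and sends $B$ to $\tau(c)$. So $B\bmod p$ is not in $E$.

The matrices $aa^{\mathsf T}$, where $a$ is a $0/1$ vector with one or two non-zero entries, span the symmetric matrices over $\mathbb F_p$. Choose a set $X_1$ of such vectors whose matrices form a basis modulo $E$. Write
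$$B\equiv\sum_{a\in X_0\cup X_1}c'_a\,aa^{\mathsf T}\pmod p$$
with integers $c'_a$. Since $B\notin E$, some $a^*\in X_1$ has $p\nmid c'_{a^*}$.

Let $\Psi=X_0\cup X_1$ and $\psi_0=a^*$. These are distinct non-zero $0/1$ vectors, so they are pairwise independent.

*Its complexity.* By construction, $s_a\le1$ for every $a\in X_1$. A non-trivial dependence among the $(p+2)$-th tensor powers would therefore be supported on $X_0$, and it would involve at least two forms. Contract it with a vector annihilated by one of these two forms but not by the other. The result is a non-zero relation with support strictly inside $X_0$, contradicting minimality.

The $(p+1)$-th powers are dependent, so $s(\Psi)=p+1$.

*The functions.* Put $w_a=c_a-pc'_a$. Then
$$\sum_{a\in\Psi}w_aa^{\otimes2}\equiv0\pmod{p^2},\qquad\sum_{a\in\Psi}w_aa^{\otimes(p+1)}\equiv0\pmod p.\tag{6}$$
For $a\in\{0,1\}^d$ and $x\in\mathbb Z^d$, the multinomial theorem gives
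$$(a\cdot x)^p=\sum_ia_ix_i^p+p\,P_x(a),$$
where $P_x$ is a homogeneous integer polynomial of degree $p$. Fix $x,y\in\mathbb Z^d$. Modulo $p^2$, the product $(a\cdot x)^p(a\cdot y)^p$ is then a quadratic form in $a$ plus $p$ times a form of degree $p+1$ in $a$. By (6),
$$\sum_{a\in\Psi}w_a(a\cdot x)^p(a\cdot y)^p\equiv0\pmod{p^2}.\tag{7}$$

The residue of $u^p$ modulo $p^2$ depends only on $u$ modulo $p$. So we may define, on $\mathbb F_p^n\times\mathbb F_p^n$,
$$f_a(u,v)=\exp\Big(\frac{2\pi i\,w_a}{p^2}\sum_{l=1}^nu_l^pv_l^p\Big).$$
By (7), $\Lambda=1$.

Since $w_{a^*}=-pc'_{a^*}$, we have $f_0(u,v)=e_p(-c'_{a^*}\,u\cdot v)$. All its Fourier coefficients have modulus $p^{-n}$, so $\|f_0\|_{U^2}=p^{-n/2}$.

Finally, $s_0=0$ would give $|\Lambda|\le|\mathbb Ef_0|<1$ by Lemma 2. Hence $s_0=1$. ∎

When $s(\Psi)\ge s_0+p$, Theorem B still gives a sufficient condition for control, but we do not determine the optimal order in general.
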